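\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\mathscr G}
\newcommand{\W}{\mathscr W}
\newcommand{\HH}{\mathscr H}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title[Optimal exponents for $p$-adic linear forms]{Optimal exponents for $p$-adic linear forms\\ on commutative algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an effective lower bound for a non-zero linear form in the $p$-adic logarithm of an algebraic point on an arbitrary commutative algebraic group. It is linear in the height of the form, needs no semistability or disjointness hypothesis, and the exponent of the height of the point is the dimension of the largest semi-abelian quotient. Averaged over the places above $p$, the bound is uniform in the number field. We prove that in this form its exponents are best possible. For tori, and for all semi-abelian varieties when the point is close enough to the origin, it is sharp up to a constant factor.
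\end{abstract}

\maketitle

\section{Introduction}

Effective lower bounds for linear forms in logarithms go back to Baker \cite{Ba}. If the algebraic numbers have logarithmic heights $h_1,\ldots,h_n$ and the coefficients have logarithmic height $b$, the typical bound is $\exp(-c\,b\,h_1\cdots h_n)$. Conjectures of Lang and Waldschmidt predict that the product can be replaced by a sum (see \cite{Wa}). Over $\mathbb C$ the theory was extended to all commutative algebraic groups by Philippon and Waldschmidt \cite{PW} and by Hirata-Kohno \cite{HK}, and Gaudron \cite{G1} reached a bound linear in $b$. Recently the method of \cite{OA} has given the best possible exponents for some fixed logarithms \cite{Ch}. These last results are ineffective and do not describe the dependence on the point.

The $p$-adic theory is well developed for tori (see Yu \cite{Yu} and Gaudron \cite{G3}) and for two elliptic logarithms \cite{RU,HT}. For a general group $G$ of dimension $n$, Gaudron \cite{G2} and Balla\"y \cite{B1} treated the rational case, in which the kernel of the form is the Lie algebra of an algebraic subgroup. There \cite{G2} gives $\exp(-c\,b^{n+2}h^n)$ for a sufficiently general point of height $h$. For general algebraic coefficients, the best result known to us is that of Fuchs and Pham \cite{FP},
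\begin{equation}\label{FP}
\log|l(u)|_p>-c\,b\,h^n(\log b+\log h)^{n+3}\log p .
\end{equation}
It requires that $G$ be disjoint from $\mathbb G_a$, which means that $G$ is semi-abelian, and that the pair $(G,\ker l)$ be semistable. They ask for the removal of these two hypotheses.

In this paper we remove both. We also eliminate $\log b$, lower the power of $\log h$ to the dimension of the abelian part, and obtain a bound in which the powers of $h$ are divided by powers of $\log p$. We then ask whether the power of $h$ could be lowered, as the conjectures above suggest. For bounds that are uniform in the number field, as ours is, the answer is no. We construct points for which the linear form is as small as the product of the heights allows.

The lower bound is proved by Baker's method. We use Hirata-Kohno's additional factor $\mathbb G_a$ \cite{HK}, Chudnovsky's change of variables as developed in \cite{DH,G1}, the polynomials of Feldman and Matveev (see \cite{Wa}), a filtration argument in the manner of Bost \cite{Bo}, and the treatment of obstructing subgroups from \cite{PW}. Division points are also a classical tool. Here they are combined with a normalization of the unipotent part of the point, which makes the cost of each part of $G$ visible separately. The examples rest on a theorem of Qu and Yin \cite{QY} on essential minima, which extends one of Balla\"y \cite{B2}.

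Section 2 contains the statements, and Section 3 the analytic and arithmetic preliminaries. In Section 4 we construct an auxiliary function, extrapolate, apply a multiplicity estimate and choose the parameters. The examples are constructed at the end of that section.

\section{New results}

Heights are absolute and logarithmic. For a place $w$ of a number field $K$, the absolute value $|\cdot|_w$ extends the usual real or $p$-adic one, and $d_w=[K_w:\Q_w]/[K:\Q]$. Unless stated otherwise, $\|\cdot\|_w$ is the maximum norm.

Let $G$ be a connected commutative algebraic group of dimension $n\ge1$ over a number field, with a fixed projective embedding and a fixed basis of $\Lie G$. Over $\Qb$ it is an extension of an abelian variety $A$ by the product of a torus $\mathbb T$ and a vector group $\mathbb V$. We put
\[
g=\dim A,\qquad r=\dim\mathbb T,\qquad m=g+r .
\]
Thus $m\le n$, with equality exactly when $G$ is semi-abelian. At a finite place $v$, the exponential $\exp_v$ is an analytic homomorphism on a disc around $0$. We write $l(z)=\beta_1z_1+\cdots+\beta_nz_n$, and we allow a constant term $\beta_0$.

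\begin{theorem}\label{T1}
Let $G$ be defined over $K$. There is an effectively computable $c_0>0$, depending only on $G$ and $K$, with the following property. Let $v$ be a place above a prime $p$. Let $u\in K_v^n$ lie in the disc of definition of $\exp_v$, with $\|u\|_v<1$ and $\gamma=\exp_v(u)\in G(K)$. Let $\beta_0,\ldots,\beta_n\in K$ and
\[
h\ge\max\{3,h(\gamma)\},\qquad b\ge\max_i h(\beta_i).
\]
If $G$ is not semi-abelian, assume also $b\ge h$. Then $\Lambda=\beta_0+l(u)$ is zero or
\[
\log|\Lambda|_v\ge-c_0\,(b+\log h+\log p)\Big(1+\frac h{\log p}\Big)^{m}\Big(1+\frac{\log h}{\log p}\Big)^{g}.
\]
\end{theorem}

This improves \eqref{FP} for all $b,h,p$. As in \cite{FP}, a larger $u$ can be treated by multiplying it by a power of $p$. For tori the theorem has the known shape, and for a fixed form in the rational case the bounds of \cite{G2,B1} remain better by a power of $\log h$.

Theorem \ref{T1} is a special case of the next statement, whose constants depend neither on $K$ nor on $p$. We call $\delta=\sum_{v\in\V}d_v$ the \emph{density} of a set $\V$ of places above $p$.

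\begin{theorem}\label{T2}
Let $G=G_1\times\cdots\times G_k$, with $\dim G_i\geq 1$, and let $m_i$ be the invariant $m$ of $G_i$. There are effectively computable $\rho,c_1>0$, depending only on $G$, with the following property. Let $K$ be any number field over which $G$ is defined, $\V$ a set of places above a prime $p$ of density $\delta>0$, and $E\ge e$. Let $\gamma=(\gamma_i)\in G(K)$ satisfy
\[
\gamma=\exp_v(u_v),\qquad \|u_v\|_v\le\rho/E\qquad(v\in\V).
\]
Put $\lambda=\delta\log E$ and
\[
\kappa=\lambda+\log\Big(e+\frac1\lambda\Big),\qquad
\sigma=\lambda+\log\Big(e+\frac{\max_i\{1,h(\gamma_i)\}}\lambda\Big),
\]
and $h_i=\max\{\sigma,h(\gamma_i)\}$. Let $\beta_0,\ldots,\beta_n\in K$ and $b\ge\max_j\{\sigma,h(\beta_j)\}$. Assume $b\ge h_i$ whenever $G_i$ is not semi-abelian. If the numbers $\Lambda_v=\beta_0+l(u_v)$ are not all zero, then
\[
\max_{v\in\V}\log|\Lambda_v|_v\ge-\frac{c_1}\delta\,b\,\Omega,
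\qquad
\Omega=\frac\kappa\lambda\Big(\frac\sigma\lambda\Big)^{g}\prod_{i=1}^k\Big(\frac{h_i}\lambda\Big)^{m_i}.
\]
\end{theorem}

Over a fixed field, the Mordell--Weil theorem removes the abelian part from the exponent of $h$, at the price of effectivity.

\begin{corollary}\label{C}
In Theorem \ref{T1}, let $G$ be semi-abelian and fix $v$. There is a constant $c$, depending on $G$, $K$, $v$ and the Mordell--Weil group of $A$, such that $\Lambda=0$ or
\[
\log|\Lambda|_v\ge-c\,(b+\log h)\,h^r(\log h)^{c}.
\]
If $r=0$, the last factor can be omitted.
\end{corollary}

We turn to optimality. For a non-zero form $l$, the pair $(G,\ker l)$ is semistable over $\Qb$ precisely when $\ker l$ contains the Lie algebra of no algebraic subgroup of positive dimension. Every semi-abelian variety has such forms, because all its connected subgroups are defined over one number field.

\begin{theorem}\label{T3}
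Let $G$ be semi-abelian, and let $l\neq0$ be a form with algebraic coefficients such that $(G,\ker l)$ is semistable over $\Qb$. There is $c=c(G,l)>0$ with the following property. Let $p$ be any prime, $E\ge e$, $h\ge1$ and $\varsigma=\log(Eh)$, and suppose $h,b\ge\varsigma/c$.

{\rm 1.} There are a number field $K$, a set $\V$ of places above $p$ of density at least $1/2$, and $\gamma\in G(K)$, $\beta_0\in K$ with $h(\gamma)\le h$, $h(\beta_0)\le b$, such that for all $v\in\V$ we have $\gamma=\exp_v(u_v)$, $\|u_v\|_v\le\rho/E$ and
\[
-\infty<\log|\beta_0+l(u_v)|_v\le-c\,b\,(h/\varsigma)^n .
\]

{\rm 2.} The same holds with $\beta_0=0$ and with $-c\,\varsigma(h/\varsigma)^n$ on the right.

{\rm 3.} If $G=\mathbb G_m^n$ and $\beta_1,\ldots,\beta_n$ is an integral basis of a cyclic field of degree $n$, then statement {\rm 1} holds with $-c\,b\,(h/\log E)^n$ on the right.
\end{theorem}

In this range Theorem \ref{T2} gives the lower bound
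\[
-c'\,b\,(h/\log E)^n(\varsigma/\log E)^g .
\]
So Theorem \ref{T2} is sharp up to a constant for $\mathbb G_m^n$ and every $E$, and for every semi-abelian variety when $E\ge h^{\varepsilon}$ with $\varepsilon>0$ fixed. By statement 2, the exponent $n$ is already needed for one fixed homogeneous form satisfying the hypotheses of \cite{FP}. In particular, for $n\geq2$ a bound of Lang--Waldschmidt type cannot hold uniformly in the field. Lifting the examples through a section of $G\to G/\mathbb V$ near the origin shows that the exponent $m$ is optimal for every $G$.

Two questions remain open. For $g>0$ and small $E$, our upper and lower bounds differ by a power of $\log h$. Also, the field in Theorem \ref{T3} varies, and we do not know whether the exponent $r$ in Corollary \ref{C} can be lowered.

The constants implied by $\ll$, $\gg$ and $O(\cdot)$ depend only on $G$ unless we say otherwise. In the proof of Theorem \ref{T2} they are effectively computable.

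\section{Background and preliminaries}

\subsection{Some $p$-adic analysis}

We write $|f|_E$ for the Gauss norm on the disc $|z|\le E$ of $\mathbb C_p$. We shall use $|j!|_p^{-1}\le p^{j/(p-1)}\le2^j$.

\begin{lemma}\label{schwarz}
Let $f$ be analytic on $|z|\le E$, where $E\ge1$. If $|f^{(j)}(s)/j!|_p\le\mu$ for all integers $0\le s<S$ and $0\le j<T$, then
\[
|f|_1\le\max\{E^{-ST}|f|_E,\ 4^{ST}\mu\}.
\]
\end{lemma}

\begin{proof}
Put $Q=\prod_{s<S}(z-s)^T$ and $Q_s=Q/(z-s)^T$. Weierstrass division gives $f=Qf_1+f_2$ with $\deg f_2<ST$ and $|f_1|_E\le E^{-ST}|f|_E$. By partial fractions, $f_2=\sum_sQ_s\,[f/Q_s]_s$, where the bracket is the Taylor polynomial of degree $<T$ at $s$. The integer $\prod_{s'\ne s}(s-s')$ divides $(S-1)!$, and $|s-s'|_p\ge1/S$. Hence the Taylor coefficients of $1/Q_s$ at $s$ of order $<T$ are at most $2^{ST}S^T\le4^{ST}$. Since $|Q|_1,|Q_s|_1\le1$, the lemma follows.
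\end{proof}

\subsection{Denominators}

Both parts of the next lemma are classical (compare \cite{DH,G1,Wa}).

\begin{lemma}\label{den}
{\rm 1.} Let $\mathfrak d(T,D)$ be the least common multiple of the products $k_1\cdots k_a$ of $a\le D$ positive integers with sum at most $T$. Then $\log\mathfrak d(T,D)\ll T\log(2D)$.

{\rm 2.} Fix $R\ge1$ and put $\nu=\operatorname{lcm}(1,\ldots,R)\le3^R$. For $j=aR+a'$ with $0\le a'<R$, let $\Delta_j(Z)=\binom ZR^a\binom Z{a'}$. For integers $0\le s\le S$ we have $\Delta_j(s+\nu t)\in\mathbb Z[t]$, and the absolute values of the coefficients of $\Delta_j(s+t)$ have sum at most $(e+eS/R)^{j+R}$. Moreover $|\Delta_j|_E\le(2E)^j$ in $\mathbb C_p$ for $E\ge1$.
\end{lemma}

\begin{proof}
A prime power $q^i$ divides at most $\min\{D,T/q^i\}$ of the factors. Hence $\log\mathfrak d\le\sum_{q^i\le T}\min\{D,T/q^i\}\log q$, and the estimates of Chebyshev and Mertens give 1. For $i\le R$ we have $\binom{\nu t}i=\frac{\nu t}i\prod_{0<a<i}(\frac{\nu t}a-1)\in\mathbb Z[t]$, so the integrality follows from Vandermonde's identity. The coefficients of $\binom{s+t}i$ have absolute sum at most $\binom{s+i}i\le\binom{S+R}R\le(e+eS/R)^R$. The last claim follows from the bound for factorials.
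\end{proof}

\subsection{Exponential maps}

A morphism $f$ of quasi-projective varieties satisfies $h(f(x))\ll1+h(x)$. Our theorems are therefore insensitive to the embedding and to the basis, and we may also extend the field of definition. We assume that $\mathbb T$ is split and that the basis is compatible with the product decomposition of $G$. We use the embeddings of Serre \cite{Se}, for which the action of the group extends to its closure, with the origin at $(1:0:\cdots:0)$.

Choose local parameters $t=(t_1,\ldots,t_n)$ at $0\in G$ whose differentials are dual to the basis. Let $[t]$ be the formal point with these parameters, and $\Log t=t+\cdots$ its formal logarithm. For $f=\sum f_\tau t^\tau$, let $|f|_{w,\varrho}$ be the supremum of the numbers $|f_\tau|_w\varrho^{|\tau|}$ if $w$ is finite, and their sum if $w$ is infinite. Put $\epsilon_w=1$ in the first case and $\epsilon_w=2$ in the second. Fix finitely many maps $\varphi$, each a homomorphism from $G$ to a group $G'$ followed by a Serre embedding of $G'$.

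\begin{lemma}\label{exp}
There are $\rho_w\in(0,1]$, depending only on the place of $\Q$ below $w$ and equal to $1$ for almost all such places, with the following properties.

{\rm 1.} Let $\xi\in G(\overline K_w)$, and let $x$ be a coordinate vector of $\varphi(\xi)$. Then $\varphi(\xi+[t])$ has a vector $f(t)$ of power series as coordinates, with $f(0)=x$, with one entry constant of absolute value $\|x\|_w$, and with $|f_i|_{w,\rho_w}\le\epsilon_w\|x\|_w$ for all $i$.

{\rm 2.} For finite $w$, the coefficients of degree $k$ of $\Log$ are at most $|k|_w^{-1}\rho_w^{1-k}$. For infinite $w$, we have $|\Log_i|_{w,\rho_w}\le2n$.

{\rm 3.} If $\rho\le\frac13\min_w\rho_w$ and $w$ is finite, then $\Log$ is an isometric analytic automorphism of the polydisc of radius $\rho$.
\end{lemma}

\begin{proof}
Let $O_a$ be the affine chart $X_a\ne0$ of $\overline{G'}$. The function
\[
(x,\eta)\mapsto(X_i/X_a)(x+\varphi(\eta))-(X_i/X_a)(x)
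\]
is regular near $O_a\times\{0\}$ and vanishes on it. It can therefore be written as $R_1/(1+R_2)$, where $R_1,R_2$ are polynomials in the affine coordinates of $x$ and $\eta$ that vanish when those of $\eta$ do. The coordinates of $[t]$ are algebraic power series without constant term. By Eisenstein's theorem they converge at every place and are integral at almost all. Choosing $a$ with $|x_a|_w$ maximal, and shrinking finitely many radii, we get 1.

The series $\partial\Log_i/\partial t_j$ are the coefficients of invariant differential forms, hence regular functions at $0$, with values $0$ or $1$ there. In the same way we may assume that their norms are at most $\epsilon_w$. Euler's identity then gives 2. Finally 3 follows from 2, because $k\,3^{1-k}<1$ for $k\ge2$.
\end{proof}

Thus $\exp_v(z)=[\Log^{-1}z]$ is defined for $\|z\|_v\le\rho$. On this polydisc the series of part 1, expressed in $z$, have Gauss norm at most $\|x\|_v$.

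\subsection{Heights}

For vectors of coefficients and for subspaces we use Euclidean norms at the infinite places. We need the absolute Siegel lemma \cite[Lemme 4.7]{DP}: a subspace $\mathcal E\subset\Qb^M$ of dimension $e\ge1$ contains a non-zero vector of height at most $h(\mathcal E)/e+\frac12\log e+1$. If $\phi$ is a linear form that is non-zero on $\mathcal E$, additivity of the Arakelov degree gives
\begin{equation}\label{ker}
h(\mathcal E\cap\ker\phi)=h(\mathcal E)+\sum_wd_w\log\|\phi|_{\mathcal E}\|_w .
\end{equation}

When $K$ is enlarged, we always replace $\V$ by the set of places above it. This does not change $\delta$. The next lemma is a simple case of the Fekete--Szeg\H o construction.

\begin{lemma}\label{FS}
Let $0<\varepsilon\le1$. Let $\theta_w\in K_w$ be zero for $w\in\V$ and for almost all $w$. After a finite extension of $K$, there is $\theta\in K$ with $|\theta|_v\le\varepsilon$ for $v\in\V$ and
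\[
\sum_wd_w\log^+|\theta-\theta_w|_w\le\delta\log(1/\varepsilon)+1 .
\]
\end{lemma}

\begin{proof}
Write $f=X^N+a_1X^{N-1}+\cdots+a_N=\sum_jc_{j,w}(X-\theta_w)^{N-j}$. The difference $c_{j,w}-a_j$ depends only on $a_1,\ldots,a_{j-1}$. We choose the $a_j\in K$ successively, requiring $|c_{j,w}|_w\le\varepsilon^j$ for $w\in\V$ and $|c_{j,w}|_w\le1$ at the other finite places. By strong approximation, these conditions define a coset of an ideal of norm $O(\varepsilon^{-j\delta[K:\Q]})$. So we can also have $|c_{j,w}|_w\le C\varepsilon^{-j\delta}$ at the infinite places. Here the constants depend on $K$ and $p$, but not on $j$ or $N$.

Every root $\theta$ of $f$ satisfies $|\theta|_v\le\varepsilon$ above $\V$, and $|\theta-\theta_w|_w\le1$ at the other finite places. At an infinite place, Landau's inequality bounds the mean of $\log^+|\theta-\theta_w|_w$ over the roots by $\delta\log(1/\varepsilon)+N^{-1}\log(C(N+1))$. For large $N$, a root of some irreducible factor of $f$ has the required property.
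\end{proof}

We identify $\mathbb V$ with its Lie algebra. From now on $\rho$ is a sufficiently small constant.

\begin{lemma}\label{div}
Let $\gamma=\exp_v(u_v)\in G(K)$ with $\|u_v\|_v\le\rho/E$ for $v\in\V$, and let $h\ge\max\{1,\lambda,h(\gamma)\}$. After a finite extension of $K$, there is $\theta\in\mathbb V(K)$ with $h(\theta)\ll h$ and $\|\theta\|_v\le\rho/E$ for $v\in\V$, which has the following property. If $N$ is a power of $2$ or $3$, $0\le s\ll N$ and $N\xi=s(\gamma-\theta)$, then
\[
h(\xi)\ll\frac sN\,h+\lambda+\log2N,\qquad
h(\xi\bmod\mathbb T)\ll\frac{s^2}{N^2}\,h+\lambda+\log2N .
\]
\end{lemma}

\begin{proof}
The group $G$ is a fibre product over $A$ of extensions $G'$ of $A$ by $\mathbb G_m$ or $\mathbb G_a$, and $G/\mathbb T$ is the fibre product of those of the second kind. The N\'eron--Tate height $\hat h$ of the image in $A$ satisfies $\hat h(\xi)=(s/N)^2\hat h(\gamma)$. On each $G'$ we define a height $\mu\geq0$ attached to a relatively ample divisor on the compactification, so that $1+h(\cdot)$ is comparable to $1+\hat h+\mu$. It remains to bound $\mu(\xi)$.

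An extension by $\mathbb G_m$ is the complement of the zero section in a line bundle algebraically equivalent to zero. For its canonical metrics, $x\mapsto\log\|x\|_w$ is a homomorphism. With $\mu(x)=\sum d_w\bigl|\log\|x\|_w\bigr|$ we get $\mu(\xi)=(s/N)\mu(\gamma)\ll(s/N)h$.

An extension by $\mathbb G_a$ is the inverse image of $1$ in an extension of vector bundles $0\to\mathcal O_A\to\mathcal F\to\mathcal O_A\to0$. Metrize $\mathcal F$ by an integral model and Hermitian metrics, and put $\mu_w(x)=\log^+\|x\|_w$ and $\mu=\sum d_w\mu_w$. Addition is induced by a morphism from $\mathrm{pr}_1^*\mathcal F\times_{\mathcal O}\mathrm{pr}_2^*\mathcal F$ to the pull-back of $\mathcal F$ under the sum map of $A$. Multiplication by $j$ is induced by an isomorphism $\mathcal F\to[j]^*\mathcal F$. Morphisms of bundles on a projective variety are bounded. Hence there are constants $c_w$, almost all zero, with
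\[
\mu_w(x+x')\le\max\{\mu_w(x),\mu_w(x')\}+c_w,\qquad \mu_w(x)\le\mu_w(jx)+c_w
\]
for $j=2,3$. It follows that $\mu(\xi)\le\mu(\gamma-\theta)+O(\log2N)$.

For the same reason, after enlarging the $c_w$, there are $\theta_w\in K_w$ with $\mu_w(\gamma-\theta_w)\le c_w$. We take $\theta_w=0$ whenever $\mu_w(\gamma)\le c_w$. This holds for almost all $w$. It also holds on $\V$ if $\rho$ is small, since at almost all places $\gamma$ then reduces to the origin, and at the others $\mu_w$ is continuous at $0$. We have $\sum d_w\log^+|\theta_w|_w\ll1+\mu(\gamma)\ll h$. Apply Lemma \ref{FS} with $\varepsilon$ a small constant multiple of $1/E$. It gives the component of $\theta$ in this copy of $\mathbb G_a$, with $h(\theta)\ll h$ and $\mu(\gamma-\theta)\ll1+\lambda$.
\end{proof}

\section{Proofs}

\subsection{Proofs of Theorem \ref{T1} and Corollary \ref{C}}

Let $d=[K:\Q]$. Then $\|u\|_v<1$ implies $\|u\|_v\le p^{-1/d}$. For $p$ large in terms of $d$ and $\rho$, apply Theorem \ref{T2} with $k=1$, $\V=\{v\}$ and $E=\rho p^{1/d}$. For the remaining primes, first multiply $u$ and $\beta_0$ by a bounded power of $p$ and take $E=e$. This multiplies $h$ by a bounded factor. With constants depending on $d$, we have in both cases
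\[
\delta\gg1,\qquad \kappa\asymp\lambda\asymp\log p,\qquad\sigma\ll\log p+\log h .
\]
Theorem \ref{T1} follows on replacing $b$ by a constant multiple of $b+\log h+\log p$.

For the corollary we allow constants to depend on all the fixed data. Let $\Gamma$ be the group of points of $G(K)$ that are exponentials of vectors in a small fixed disc. As above we may assume $\gamma\in\Gamma$. Choose $\gamma_1,\ldots,\gamma_j\in\Gamma$ whose images are a basis of the image of $\Gamma$ in $A(K)$ modulo torsion. For a fixed integer $N\geq1$ we have $N\gamma=\sum n_i\gamma_i+\gamma_0$ with $\gamma_0\in\Gamma\cap\mathbb T$, $n_i^2\ll h$ and $h(\gamma_0)\ll h$. So $N\Lambda$ is a linear form in the logarithm of $((\gamma_1,\ldots,\gamma_j),\gamma_0)\in G^j\times\mathbb T$, with coefficients of height $\ll b+\log h$. Apply Theorem \ref{T2} to these two factors. We have $h_1\ll\sigma\ll\log h$ and $h_2\ll h$, and $\sigma\ll1$ if $r=0$. This proves the corollary.

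\subsection{The auxiliary group and its embedding}

We begin the proof of Theorem \ref{T2}, enlarging $K$ whenever necessary. Let $g_i,r_i,\mathbb T_i$ belong to $G_i$. Let $\varphi_i$ and $\varphi_{k+i}$ be the maps from $G$ to Serre embeddings of $G_i$ and of $G_i/\mathbb T_i$, respectively. Lemma \ref{div}, applied to each factor, gives $\theta=(\theta_i)$.

Let $N_1,\ldots,N_k$ be powers of $2$, or of $3$ if $p=2$. Let $N$ be the isogeny $(N_1,\ldots,N_k)$ of $G$ and $F$ its kernel, of order $\prod N_i^{2g_i+r_i}$. Put
\[
u'_v=N^{-1}(u_v-\theta),\qquad l'=l\circ N,\qquad\beta_0'=\beta_0+l(\theta).
\]
Then $\|u'_v\|_v\le\rho/E$ and $\Lambda_v=\beta'_0+l'(u'_v)$. Let $\beta'$ be the vector formed by $1$, $\beta_0'$ and the coefficients of $l'$.

We work on $\G=\mathbb G_a^2\times G$, with coordinates $Y,Z$ on the first two factors. Let $\W\subset\Lie\G$ be the hyperplane $Y=\beta_0'Z+l'(z)$, and put
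\[
\Sigma(S)=\{(0,s,\xi):\ s\in\mathbb Z,\ 0\le s<S,\ N\xi=s(\gamma-\theta)\}.
\]
At a place $v\in\V$, the points $\xi$ belonging to a given $s$ are the $\zeta+\exp_v(su_v')$ with $\zeta\in F$.

Let $S_0\le S_1$, $R$, $T$ and $D_{-1},D_0,\ldots,D_{2k}$ be positive integers, with $T$ even, and put $S_2=(n+2)S_1$. Among the monomials of degree $D_j$ in the coordinates of $\varphi_j$ for each $j\ge1$, choose a set of monomials $\mathfrak m$ whose restrictions to $G$ are a basis of the span of all of them. Let $\mathcal P$ be the space with basis
\[
Y^a\Delta_j(Z)\,\mathfrak m\qquad(0\le a\le D_0,\ 0\le j\le D_{-1}),
\]
and let $M$ be its dimension. Norms and heights of elements of $\mathcal P$ refer to this basis. All our estimates will be in terms of
\begin{multline*}
U=T(R+\log2D_0)+D_0(1+\lambda+h(\beta'))+\lambda D_{-1}\\
+(D_{-1}+R)\log\Big(e+\frac{eS_2}R\Big)+\sum_{j=1}^{2k}D_j\Big(1+\max_{\Sigma(S_2)}h(\varphi_j(\xi))\Big).
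\end{multline*}
Note that $\log M\ll U$.

\subsection{The auxiliary function}

For $\eta=(0,s,\xi)\in\Sigma(S_2)$, fix coordinates $x_j$ of $\varphi_j(\xi)$ over $K$ and put $\|\xi\|_w=\prod_j\|x_j\|_w^{D_j}$. Then $\sum d_w\log\|\xi\|_w\le U$. Let $f_j(t)$ be coordinates of $\varphi_j(\xi+[t])$ over $K$ with $f_j(0)=x_j$. For $P\in\mathcal P$ expand
\[
P\big(\beta_0't_0+l'(\Log t),\,s+t_0,\,f_1(t),\ldots,f_{2k}(t)\big)=\sum_{\tau\in\mathbb N^{n+1}}c_{\eta,\tau}(P)\,(t_0,t)^\tau .
\]
The order of this series is the order of $P$ at $\eta$ along $\W$. Another choice of the $f_j$ multiplies the series by a unit with constant term $1$, so it does not change the terms of lowest degree.

\begin{lemma}\label{coef}
There are $A_w\ge1$, almost all equal to $1$, with $\sum d_w\log A_w\ll U$, such that
\[
|c_{\eta,\tau}(P)|_w\le A_w\|P\|_w\|\xi\|_w
\]
whenever $|\tau|<T$ and $P\in\mathcal P\otimes K_w$ has order at least $|\tau|$ at $\eta$.
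\end{lemma}

\begin{proof}
By the preceding remark, at the place $w$ we may use the series of Lemma \ref{exp}. Multiply out the three factors of each basis element. By Lemmas \ref{den} and \ref{exp}, for finite $w$ we can take
\[
A_w=\|\beta'\|_w^{D_0}\,|\mathfrak d(T,D_0)\,\nu^T|_w^{-1}\rho_w^{-T},
\]
and for infinite $w$ we can take
\[
A_w=M\big((2n^2+1)\|\beta'\|_w\big)^{D_0}(e+eS_2/R)^{D_{-1}+R}\,2^{D_1+\cdots+D_{2k}}\rho_w^{-T}.
\]
The bound for the sum follows from Lemma \ref{den} and the product formula.
\end{proof}

Let $\operatorname{rk}$ be the codimension in $\mathcal P$ of the space $\mathcal E$ of polynomials of order at least $T$ along $\W$ at all points of $\Sigma(S_0)$.

\begin{proposition}\label{aux}
If $\operatorname{rk}\le M/2$, there is a non-zero $P\in\mathcal E\otimes\Qb$ with $h(P)\ll U$.
\end{proposition}

\begin{proof}
Impose the conditions $c_{\eta,\tau}=0$ one at a time, in order of increasing $|\tau|$. Exactly $\operatorname{rk}$ of them lower the dimension. By \eqref{ker} and Lemma \ref{coef}, each of these raises the height of the solution space by $O(U)$. Hence $h(\mathcal E)\ll MU$, and the absolute Siegel lemma applies.
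\end{proof}

\subsection{Extrapolation}

Fix $P$ as in Proposition \ref{aux}, and assume that
\begin{equation}\label{small}
|\Lambda_v|_v\le(4E)^{-S_0T/2}\qquad\text{for all }v\in\V .
\end{equation}

\begin{proposition}\label{extra}
If $P$ has order $|\tau|<T/2$ at $\eta=(0,s_1,\xi)\in\Sigma(S_2)$, then for $v\in\V$ we have
\[
|c_{\eta,\tau}(P)|_v\le E^{-S_0T/2}B_v\|P\|_v\|\xi\|_v,
\]
where $B_v=(E\|\beta'\|_v)^{D_0}(2E)^{D_{-1}}\rho^{-T}$.
\end{proposition}

\begin{proof}
Write $\xi=\zeta+\exp_v(s_1u_v')$ with $\zeta\in F$. By Lemma \ref{exp}, the point $\varphi_j(\zeta+\exp_vz)$ has coordinates $f_j(z)$ that are analytic and of norm exactly $1$ at every point of $\|z\|\le\rho$. Put
\[
\Psi(y,z_0,z)=P\big(y+\beta_0'z_0+l'(z),\,z_0,\,f_1(z),\ldots,f_{2k}(z)\big).
\]
Let $\Psi_\tau$ be its divided derivative of index $\tau$ with respect to $(z_0,z)$, and let $\phi(y,z_0)=\Psi_\tau(y,z_0,z_0u'_v)$. On $|y|\le1$, $|z_0|\le E$, the function $\phi$ has Gauss norm at most $B=B_v\|P\|_v$.

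The argument $(-s\Lambda_v,s,su'_v)$ of $\Psi$ corresponds to the point $(0,s,\zeta+\exp_v(su_v'))$, and differentiation in $(z_0,z)$ is differentiation along $\W$. Hence, for $0\le s<S_0$, the function $\phi(-s\Lambda_v,\cdot)$ vanishes to order at least $T/2$ at $s$. For every integer $s$ we have
\[
|\phi(0,\cdot)-\phi(-s\Lambda_v,\cdot)|_E\le|\Lambda_v|_vB .
\]
Lemma \ref{schwarz} and \eqref{small} now give $|\phi(0,\cdot)|_1\le E^{-S_0T/2}B$. Therefore $|\phi(-s_1\Lambda_v,s_1)|_v\le E^{-S_0T/2}B$ as well. Since $\Log t=t+\cdots$, the terms of lowest degree are the same in the variables $t$ and $z$. Thus the left side equals $|c_{\eta,\tau}(P)|_v/\|\xi\|_v$.
\end{proof}

\subsection{A lower bound}

\begin{proposition}\label{vanish}
There is a constant $c_2$ such that, if \eqref{small} holds and $\lambda S_0T>c_2U$, then $P$ has order at least $T/2$ along $\W$ at every point of $\Sigma(S_2)$.
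\end{proposition}

\begin{proof}
Otherwise there is a non-zero coefficient $c_{\eta,\tau}(P)$ of lowest degree with $|\tau|<T/2$. Bound it by Proposition \ref{extra} on $\V$ and by Lemma \ref{coef} elsewhere. Since $\sum_{\V}d_v\log B_v\ll U$ and $h(P)\ll U$, the product formula gives $0\le O(U)-\lambda S_0T/2$.
\end{proof}

\subsection{Multiplicity estimates}

Fix $v\in\V$ with $\Lambda_v\ne0$ and work over $\mathbb C_p$. Embed $\G$ by $Z,Y,\varphi_1,\ldots,\varphi_{2k}$, followed by the Segre--Veronese map of multidegree $(D_{-1},\ldots,D_{2k})$. The symbol $\deg$ denotes the degree of the closure in this embedding. The action of $\G$ extends to $\overline\G$, so $\deg$ is invariant under translation.

We use Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph} in the following form (see also \cite{Na}). Let $\Sigma\ni0$ be a finite subset of $\G$, and suppose that $P\ne0$ has order greater than $(n+2)T'$ along $\W$ at all sums of $n+2$ elements of $\Sigma$. Then there is a connected algebraic subgroup $\HH\ne\G$ with
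\begin{equation}\label{zero}
T'^{\,\dim\W/(\W\cap\Lie\HH)}\,\card(\Sigma\bmod\HH)\,\deg\HH\ll\deg\G .
\end{equation}
The constant in Philippon's theorem depends only on the dimension and on the degree of a complete system of addition laws. It is independent of the $D_j$ here, because addition laws of a common degree $c$ on the factors induce laws of degree $c$ in every Segre--Veronese embedding.

Consider the transcendence bases $f_1,\ldots,f_n$ of the function field of $G$ in which each $f_i$ is an affine coordinate of some $\varphi_{j_i}$. Fix one for which $\Pi=D_{j_1}\cdots D_{j_n}$ is maximal. Then
\begin{equation}\label{Pi}
\Pi\ge\prod_{i=1}^kD_i^{r_i}D_{k+i}^{\dim G_i-r_i}.
\end{equation}

\begin{lemma}\label{degree}
We have $\deg\G\ll D_{-1}D_0\Pi\ll M$. If $\HH$ is a connected subgroup of codimension $e$, then $\deg\G/\deg\HH$ is bounded by a constant times a product of $e$ terms of the list $D_{-1},D_0,D_{j_1},\ldots,D_{j_n}$. If $Z$ is non-constant on $\HH$, the product can be chosen without $D_{-1}$. If $\Lie\HH\subset\W$, it can be chosen to contain $D_0$.
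\end{lemma}

\begin{proof}
Expand the degree of a subvariety in mixed degrees. The coefficient of $\prod D_j^{a_j}$ is a non-negative integer. It is positive exactly when one can select $a_j$ affine coordinates from the $j$th factor, for each $j$, that together are algebraically independent on the subvariety. This gives the first inequality. Counting monomials in $Z,Y,f_1,\ldots,f_n$ gives the second.

The differentials of these $n+2$ functions form a basis of the cotangent space at a general point. So $\dim\HH$ of them are independent on a general translate of $\HH$, and $\deg\HH$ is at least the product of the corresponding $D_j$. We can include $Z$ among them if it is non-constant on $\HH$. We can avoid $Y$ if $\Lie\HH$ does not contain the $Y$-axis, and $\W$ does not contain it.
\end{proof}

\begin{lemma}\label{rank}
Let $\HH$ be connected of codimension $e$, with $\Lie\HH\subset\W$. Then $\card(\Sigma(S)\bmod\HH)=S\card(F\bmod\HH)$ for all $S$, and
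\[
\operatorname{rk}\ll T^{e-1}\card(\Sigma(S_0)\bmod\HH)\deg\HH .
\]
\end{lemma}

\begin{proof}
Suppose that $\HH$ contains a point $(0,s,\zeta+\exp_v(su'_v))$ with $s\ne0$. Multiply it by the order of $F$ and by a high power of $p$, and take the logarithm. We find $(0,1,u_v')\in\Lie\HH\subset\W$, that is, $\Lambda_v=0$. This is excluded, and the first claim follows.

Let $\partial_1,\ldots,\partial_{e-1}$ span a complement of $\Lie\HH$ in $\W$. A polynomial $P$ lies in $\mathcal E$ if all $\partial^\tau P$ with $|\tau|<T$ vanish on each coset of $\HH$ meeting $\Sigma(S_0)$. Impose these conditions in order of increasing $|\tau|$. The vector fields extend to $\overline\G$. So, once the derivatives of lower order vanish, $\partial^\tau P$ is a well-defined section of $\mathcal O(1)$ on the closure of the coset. On an integral projective variety, a very ample bundle has at most $\deg+\dim$ independent sections. This gives the bound.
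\end{proof}

\subsection{Choice of parameters and proof of Theorem \ref{T2}}

Let $C$ be a large integer constant; the implied constants below do not depend on it. Put $\alpha_i=(h_i/\sigma)^{1/2}\ge1$ and
\begin{gather*}
S_0=\lceil C\sigma/\lambda\rceil,\qquad S_1=CS_0,\qquad R=\lceil\sigma\rceil,\qquad S_1\alpha_i\le N_i<3S_1\alpha_i,\\
D^*=\lceil C^{5n+2}\Omega\rceil,\qquad T=2\lceil CD^*b/\sigma\rceil,\\
D_{-1}=\lfloor T\sigma/\kappa\rfloor,\qquad D_i=\lfloor T/(C\alpha_i)\rfloor,\qquad D_{k+i}=\lfloor T/C\rfloor\quad(1\le i\le k).
\end{gather*}
These are positive integers. Indeed $D^*\ge\alpha_i$ if $m_i\ge1$, and $b/\sigma\ge\alpha_i$ if $m_i=0$.

The number of conditions defining $\mathcal E$ is at most
\[
S_0\,T^{n+1}\card F\ll C^{4n+1}T^{n+1}(\sigma/\lambda)^{1+2g+r}\prod_i\alpha_i^{2g_i+r_i}.
\]
By \eqref{Pi} and Lemma \ref{degree},
\[
M\gg C^{-n}D_0T^{n+1}(\sigma/\kappa)\prod_i\alpha_i^{-r_i}.
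\]
The quotient of these two expressions is $C^{5n+1}\Omega/D_0$. Hence $\operatorname{rk}\le M/2$ when $D_0=D^*$. \emph{We take for $D_0$ the least positive integer with $\operatorname{rk}\le M/2$.} The rank is non-decreasing in $D_0$, and $M$ is proportional to $D_0+1$. Therefore
\begin{equation}\label{min}
D_0=1\qquad\text{or}\qquad\operatorname{rk}>M/3 .
\end{equation}
We also note that $D_{-1}\le S_0T$, and that $D_j\le T/C$ for all $j\ge0$.

Next we estimate $U$. The definition of $\sigma$ gives $\log N_i,\ \log D^*\ll\sigma\log C$. We have $\theta_i=0$ if $G_i$ is semi-abelian, and $h(\theta_i)\ll h_i\le b$ otherwise. Hence $h(\beta')\ll b\log C$. On $\Sigma(S_2)$ we have $s/N_i\le(n+2)/\alpha_i$, so Lemma \ref{div} gives
\[
h(\varphi_i(\xi))\ll\alpha_i\sigma\log C,\qquad h(\varphi_{k+i}(\xi))\ll\sigma\log C .
\]
Finally $S_2/R\ll C^2/\lambda$, and $\log(e+1/\lambda)$ is both at most $\kappa$ and $\ll\kappa/\lambda\le T$. Together with $D_0b\le T\sigma$, these estimates show that
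\[
U\ll T\sigma\log C,\qquad\text{whereas}\qquad\lambda S_0T\ge CT\sigma .
\]

Assume \eqref{small}. For large $C$, Proposition \ref{vanish} applies. Sums of $n+2$ elements of $\Sigma(S_1)$ lie in $\Sigma(S_2)$, so \eqref{zero} holds with $\Sigma=\Sigma(S_1)$ and $T'\gg T$. Let $e\ge1$ be the codimension of $\HH$.

Suppose first that $\Lie\HH\not\subset\W$, so that the exponent in \eqref{zero} is $e$. If $Z$ is non-constant on $\HH$, Lemma \ref{degree} gives $T^e\ll(T/C)^e$. Otherwise $\card(\Sigma\bmod\HH)\ge S_1$, and it gives $S_1T^e\ll S_0T^e$. Both are impossible for large $C$.

Suppose now that $\Lie\HH\subset\W$, so that the exponent is $e-1$. By Lemma \ref{rank} we have $\card(\Sigma\bmod\HH)\ge S_1$. If $D_0=1$, Lemma \ref{degree} gives $S_1T^{e-1}\ll S_0T^{e-1}$, which is impossible. If $D_0>1$, then Lemma \ref{rank}, \eqref{zero} and Lemma \ref{degree} give $C\operatorname{rk}\ll\deg\G\ll M$, contrary to \eqref{min}.

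Thus \eqref{small} is false. With $C$ now fixed, we have
\[
S_0T\log(4E)\ll T\sigma/\delta\ll b\,\Omega/\delta,
\]
and Theorem \ref{T2} is proved.\qed

\subsection{Proof of Theorem \ref{T3}}

The notation of the previous proof is no longer in force, and constants may now depend on $l$. The idea is that no polynomial of small height is very small on a thin tube around the hyperplane. By duality, the tube then contains many conjugates of a point of small height.

Let $G$ and $l$ be defined over $K_0$, and choose the basis of $\Lie G$ so that $l=z_1$. For statements 1 and 3 put
\[
\G=\mathbb G_a\times G,\quad X=\mathbb P^1\times\overline G,\quad y=Y+z_1,\quad z'=(z_1,\ldots,z_n).
\]
For statement 2 put
\[
\G=G,\quad X=\overline G,\quad y=z_1,\quad z'=(z_2,\ldots,z_n).
\]
In both cases $(y,z')$ are formal coordinates at the origin; let $e=\dim\G$. The invariant form $dy$ vanishes on no connected subgroup of positive dimension. In the first case this uses that such a subgroup is the product of a subgroup of $\mathbb G_a$ and one of $G$ (see \cite[Section 3.2]{FP}). We give $y$ an integer weight $Q\ge1$, and each coordinate of $z'$ the weight $1$.

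\begin{lemma}\label{weight}
There is $c_3\ge1$ with the following property. Let $P$ be a form of bidegree $(D_0,D)$ that is non-zero on $X$, where we put $D_0=1$ if $X=\overline G$. If $P$ has weighted order at least $T\ge c_3\max\{D_0,D\}$ at the origin, then $T^e\le c_3QD_0D^n$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of the local ring at $0$ generated by the derivatives of $P$ of order at most $T/2$ along $\ker dy$. Suppose that $I$ vanishes on a curve through $0$. If $dy$ vanished on this curve, it would vanish on the subgroup that the curve generates. So the curve is transverse to $\ker dy$ at a general point, and there $P$ has multiplicity greater than $T/2$. But this multiplicity is at most the degree of the divisor of $P$ in a fixed embedding of $X$, which is $O(\max\{D_0,D\})$. For large $c_3$, the origin is therefore an isolated zero of $I$.

Substitute into $P$ an addition law valid near $(0,0)$, and expand in the second variable along $\ker dy$. This shows that $I$ is generated by forms of bidegree $(D_0,cD)$, with $c$ constant. Take $e$ general linear combinations of them. They have an isolated common zero at $0$, of multiplicity $O(D_0D^n)$ by B\'ezout's theorem. Each has weighted order at least $T/2$. So the multiplicity is at least the number of monomials of weight less than $T/2$, which is at least $(T/2)^e/(e!\,Q)$.
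\end{proof}

Let $H,B\ge2c_3$ be integers, except that $B=1$ for statement 2. Put $Q=\lfloor BH^n/(2c_3)\rfloor$. Let $\mathcal L$ be $\mathcal O(H,B)$ on $\mathbb P^1\times\overline G$, or $\mathcal O(1)$ on $\overline G$, with its standard metrics given by the maximum of the coordinates. For statement 3 we now redefine $\varsigma=\log E$. We assume
\begin{equation}\label{HB}
\log H\le\varsigma\ \text{ for statements 1 and 2},\qquad\log H\le B\varsigma\ \text{ for statement 3}.
\end{equation}
Put $R=\rho'\exp(-\varsigma)$, where $\rho'$ is a small constant. For $v\mid p$, let $\zeta_v$ be the Gauss point of the polydisc $\|z'\|\le R$, $|y|\le R^Q$. We regard it, through $\exp_v$, as a point of the Berkovich space $X_v^{\rm an}$.

\begin{lemma}\label{tube}
Let $P$ be a non-zero section of $\mathcal L^j$ over $K_0$, and put $T=jBH$. Suppose that its supremum norm is at most $1$ at the finite places not above $p$, and at most $\exp(-\mu)$ at the infinite places. Suppose also that $\|P\|(\zeta_v)\le1$ for $v\mid p$. Then $\mu\le c_4T\varsigma$, with a constant $c_4$.
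\end{lemma}

\begin{proof}
Replacing $P$ by a power, we may assume that it is a form. We dehomogenize it at the origin. Its degrees are $D=T/H$ and, when $Y$ is present, $D_0=T/B$. By Lemma \ref{weight} its weighted order is less than $T$. Let $a\in K_0^*$ be the coefficient of a monomial $y^{i}z'^{\tau}$ of least weight.

Let $L(t)$ be the sum of the terms of degree at most $Q$ in $\Log_1t$. Replacing $z'$ by the corresponding parameters $t$, and $y$ by $Y+L(t)$ or $L(t)$ respectively, changes each coordinate only by terms of higher weight. So it does not change $a$. We bound $a$ by Cauchy's inequality at each place $w$.

For $w\mid p$ we get $|a|_w\le R^{-T}$. At an infinite place, a polydisc of fixed radius in $(y,z')$ gives $|a|_w\le\exp(-\mu+O(T))$. Now let $w$ lie above a prime $q\ne p$. We use the modified coordinates, on the region $\|t\|<\rho_w\vartheta$ and, when $Y$ is present, $|Y+L(t)|\le1$. Here
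\[
\vartheta=q^{-1/q^2}\ \ (q\le B),\qquad \vartheta=q^{-1/(q-1)}\ \ (B<q\le Q),\qquad\vartheta=1\ \ (q>Q).
\]
In the last two ranges $|k|_w^{-1}\vartheta^{k-1}\le1$ for $k\le Q$. By Lemma \ref{exp}, the map $t\mapsto(L(t),t_2,\ldots,t_n)$ is then an automorphism of the polydisc, and $|a|_w\le(\rho_w\vartheta)^{-T}$. The first range occurs only when $Y$ is present. There $|k|_w^{-1}\vartheta^k\le q$, so $|Y|\le q$ and $|a|_w\le q^{D_0}(\rho_w\vartheta)^{-T}$.

The primes $q\le B$ and $q>Q$ contribute $O(D_0B+T)=O(T)$ to $\sum d_w\log|a|_w$. By Mertens' estimate, the others contribute $O(T\log(2Q/B))=O(T\log H)$. For statements 1 and 2, the lemma now follows from the product formula and \eqref{HB}.

For statement 3 we show that the term $T\log H$ cancels. Let $K_0$ be the cyclic field, and let $1+x_1,\ldots,1+x_n$ be the coordinates of $\mathbb G_m^n$, embedded in $\mathbb P^n$ by the $x_i$. As coordinates $z'$ we take the conjugate forms $z_\pi=\sum_i\pi(\beta_i)\log(1+x_i)$, for $\pi\in\operatorname{Gal}(K_0/\Q)$, and we write $\tau=(\tau_\pi)$. At an infinite place, the polydisc $|y|\le1$, $|z_\pi|\le H$ gives
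\begin{align*}
\log|a|_w&\le-\mu-|\tau|\log H+O(D_0\log H+DH)\\
&\le-\mu-|\tau|\log H+O(T\varsigma).
\end{align*}

Let $q\neq p$ be an odd unramified prime with $B<q\le Q$, and let $\pi(q)$ be the inverse of its Frobenius. Write $\log^*(1+x)=\sum_{q\nmid k}(-1)^{k-1}x^k/k$. The series $s_\pi=\sum_i\pi(\beta_i)\log^*(1+x_i)$ form a system of coordinates over $\mathcal O_w$, with the same linear terms as the $z_\pi$. In the expansion of $z_1$, the terms whose degree is exactly divisible by $q$ have sum
\[
\frac1q\sum_i\beta_i\log^*(1+x_i^q)\equiv\frac1q\,s_{\pi(q)}^{\,q}\pmod{\mathcal O_w[[x]]}.
\]
Consider the polydisc on which $|s_{\pi(q)}|\le q^{-1/q}$ and all $|s_\pi|\le q^{-2/q^2}$. On it these terms are bounded by $1$, and so are the terms of degree prime to $q$ or divisible by $q^2$. Hence $|z_1|\le1$ there, and
\[
\log|a|_w\le\Big(\frac{\tau_{\pi(q)}}q+\frac{2T}{q^2}\Big)\log q .
\]
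By Mertens' estimate in arithmetic progressions, the sum of $(\log q)/q$ over these primes with a given $\pi(q)$ is at most $\frac1n\log(Q/B)+O(1)\le\log H+O(1)$. Their total contribution is therefore at most $|\tau|\log H+O(T)$. The prime $2$ and the ramified primes contribute $O(T)$ by the earlier bound. The product formula again gives $\mu\ll T\varsigma$.
\end{proof}

We use the following theorem of Qu and Yin \cite{QY}. Let $\overline{\mathcal N}$ be an adelic line bundle with continuous metrics on an integral projective variety over $\Q$; no positivity of the metrics is assumed. If the essential minimum of its height is non-negative, then $\overline{\mathcal N}$ is pseudo-effective. In particular $\overline{\mathcal N}+\overline{\mathcal B}$ is big for every big $\overline{\mathcal B}$, so some multiple of it has a non-zero section of supremum norm at most $1$ at every place. We apply this to $X$ viewed as a scheme over $\Q$.

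For $v\mid p$, the conditions
\[
\|z'\|<2R,\qquad\tfrac12R^Q<|y|<2R^Q
\]
define an open neighbourhood $O_v$ of $\zeta_v$ in the compact Hausdorff space $X_v^{\rm an}$. Choose a continuous function $\phi_v:X_v^{\rm an}\to[0,1]$ that is $0$ at $\zeta_v$ and $1$ outside $O_v$. Put $\mu=(2c_4\varsigma+2)BH$. Let $\overline{\mathcal N}$ be $\mathcal L$ with its metric multiplied by $\exp(-2\mu\phi_v)$ at $v\mid p$, and by $\exp(\mu)$ at the infinite places. Its height is
\[
h_{\overline{\mathcal N}}(\eta)=h_{\mathcal L}(\eta)+2\mu\sum_{v\mid p}d_v\phi_v(\eta)-\mu ,
\]
where $v$ runs over the places of a field of definition of $\eta$.

Let $\overline{\mathcal B}$ be $\mathcal L$ with its metric multiplied by $\exp(-1)$ at the infinite places. It is big. If the essential minimum of $\overline{\mathcal N}$ were non-negative, we would obtain a section of some $\mathcal L^{2j}$ satisfying the hypotheses of Lemma \ref{tube} with $j(\mu-1)$ in place of $\mu$. This would give $\mu-1\le2c_4\varsigma BH$, which is false.

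Hence there is $\eta\in\G(\Qb)$ with $h_{\overline{\mathcal N}}(\eta)<0$. Write $\eta=(\beta_0,\gamma)$, or $\eta=\gamma$ and $\beta_0=0$ for statement 2. Then
\[
Hh(\beta_0)+Bh(\gamma)<\mu\ll BH\varsigma,
\]
and the set $\V$ of places with $\eta\in O_v$ has density at least $1/2$. At these places $\|u_v\|_v\le\rho/E$ in the original basis, provided $\rho'$ is small, and
\[
0<|\beta_0+l(u_v)|_v<2R^Q\le\exp(-Q\varsigma).
\]
Finally take $H=\lfloor\varepsilon h/\varsigma\rfloor$ and, for statements 1 and 3, $B=\lfloor\varepsilon b/\varsigma\rfloor$. The constant $\varepsilon$ is chosen so small that $h(\gamma)\le h$ and $h(\beta_0)\le b$. If $c$ is small enough, the hypothesis $h,b\ge c^{-1}\log(Eh)$ ensures that $H$ and $B$ are as large as required and that \eqref{HB} holds. Since $Q\varsigma\gg B\varsigma H^n$, all three statements follow.\qed

\end{document}
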